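\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.8cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\isk}{\mathrm{ISK}_4}
\newcommand{\iskdb}{\{\isk,\textnormal{diamond},\textnormal{bowtie}\}}
\newcommand{\iskdbpk}{\{\isk,\textnormal{diamond},\textnormal{bowtie},\textnormal{prism},K_{3,3}\}}
\newcommand{\G}{\mathcal{G}}

\title{\bf A short proof that \{diamond, bowtie\}-free graphs with no induced
subdivision of $K_4$ are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\isk$ is a subdivision of $K_4$. Answering a question of Chen et al.\
[\emph{J. Graph Theory} \textbf{96} (2021) 554--577], Liu, Sun and Wang
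[arXiv:2603.17645] showed that three colors suffice for every graph with no
induced $\isk$, diamond or bowtie, and they gave a structure theorem for these
graphs. Their argument extends the analysis of proper wheels by which Chudnovsky
et al.\ [\emph{J. Graph Theory} \textbf{92} (2019) 67--95] settled the
triangle-free case. We give a short proof of both results in which that analysis
is replaced by a contraction lemma and one induction on rooted graphs. The
triangle-free case is not assumed, so it receives a new proof as well. A simple
polynomial-time coloring algorithm follows.

\smallskip
\noindent{\bf Keywords: Chromatic number; Degeneracy; Induced subdivision;
$\isk$-free}

\smallskip
\noindent{\bf AMS Subject Classification: 05C15, 05C75}
\end{abstract}

\section{Introduction}

Graphs are finite and, unless called multigraphs, have no loops or parallel
edges. We write $\chi(G)$ for the chromatic number of $G$. A graph
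\emph{contains} $H$ if it has an induced subgraph isomorphic to $H$, and is
\emph{$H$-free} otherwise. It is \emph{$\mathcal F$-free} if it contains no
member of the family $\mathcal F$. A hereditary class is \emph{$\chi$-bounded}
if the chromatic number of its members is bounded by a function of their clique
number. Scott~\cite{Scott} conjectured that excluding all subdivisions of a fixed
graph $H$ always gives a $\chi$-bounded class. Pawlik et al.~\cite{Pawlik} showed
that this fails in general, but it holds for $H=K_4$~\cite{LMT}.

A subdivision of $K_4$ is called an $\isk$. L\'ev\^eque, Maffray and
Trotignon~\cite{LMT} proved a decomposition theorem for $\isk$-free graphs and
conjectured that four colors always suffice for them. Le~\cite{Le} obtained the
bound $24$, and Chen et al.~\cite{Chen2020} lowered it to $8$. More is known when
triangles are restricted. Trotignon and Vu\v{s}kovi\'c~\cite{TV} proved that
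$\isk$-free graphs of girth at least five are $3$-colorable, and Chudnovsky et
al.~\cite{CLSSTV} extended this to all triangle-free $\isk$-free graphs.

Deleting an edge from $K_4$ gives the \emph{diamond}, and gluing two triangles at
one vertex gives the \emph{bowtie}. Chen et al.~\cite{Chen2021} colored
$\iskdb$-free graphs with four colors and asked whether three are enough. Liu,
Sun and Wang showed that they are.

\begin{theorem}[Liu, Sun and Wang \cite{LSW}]\label{thm:color}
If $G$ is $\iskdb$-free, then $\chi(G)\le 3$.
\end{theorem}

The bowtie cannot be removed from this statement: Cui and Lan~\cite{CL} proved
that the largest chromatic number of an $\{\isk,\textnormal{diamond}\}$-free
graph is exactly four. Theorem~\ref{thm:color} is derived in~\cite{LSW} from the
following structure theorem, whose terms are defined in Section~\ref{sec:pre}.

\begin{theorem}[Liu, Sun and Wang \cite{LSW}]\label{thm:structure}
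For every $\iskdb$-free graph $G$, one of the following holds.
\begin{itemize}
\item[(i)] $G$ is series-parallel or complete bipartite, or has a clique cutset
or a vertex of degree at most two.
\item[(ii)] $G$ contains a prism, and $G$ has a proper $2$-cutset or is the line
graph of a sparse graph of maximum degree at most three.
\end{itemize}
\end{theorem}

Graphs that contain a prism or $K_{3,3}$ were decomposed in~\cite{LMT}. The
difficulty in both theorems lies with the remaining graphs, that is, in the next
statement, which is proved in~\cite{LSW} for graphs with no clique cutset.

\begin{theorem}\label{thm:degree}
Every nonempty $\iskdbpk$-free graph has a vertex of degree at most two.
\end{theorem}

The proofs in \cite{CLSSTV,LSW,CL} all rest on a long case analysis showing that
the sectors of a suitable ``proper wheel'' are separated by the neighborhood of
its center. We prove Theorems~\ref{thm:color}--\ref{thm:degree} without it. We
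work in a class that is closed under contracting a connected set in which no
outside vertex has two neighbors. In a smallest counterexample to a rooted form
of Theorem~\ref{thm:degree}, deleting a vertex reveals a vertex of degree three,
and contracting an edge shows that this vertex lies on a cycle of length at most
four. Such a cycle forces some neighborhood to separate the graph, and a
separating neighborhood leads to a smaller counterexample.

Our only structural input is three lemmas from~\cite{LMT}, which are also used
in~\cite{LSW}; Theorem~\ref{thm:degree} needs just the elementary first one. No
result of \cite{CLSSTV,LSW,CL} is used, but some ideas come from the first two of
these papers. From~\cite{CLSSTV} we take the device of finding a vertex of small
degree away from a root, and the step of deleting a vertex whose neighborhood
separates the graph while contracting the part that holds the root.
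Lemma~\ref{lem:three}(i) is a variant of the linking lemma of that paper. As
in~\cite{LSW}, we treat $2$-cutsets by taking a smallest side and replacing the
rest of the graph by a path.

Section~\ref{sec:pre} collects definitions and lemmas, and
Section~\ref{sec:light} proves the rooted theorem. The three theorems above are
deduced in Section~\ref{sec:main}, and Section~\ref{sec:alg} turns the proof into
an algorithm.

\section{Preliminary}\label{sec:pre}

We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. We
often identify a set of vertices with the subgraph it induces. A \emph{hole} is
an induced cycle of length at least four, and a \emph{wheel} is a hole together
with a vertex having at least three neighbors on it. A \emph{prism} consists of
two disjoint triangles joined by three disjoint paths, with no further edges. A
graph is \emph{subcubic} if its maximum degree is at most three, and
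\emph{sparse} if its vertices of degree at least three are pairwise nonadjacent.
It is \emph{series-parallel} if no subgraph is a subdivision of $K_4$, or
equivalently if it has no $K_4$ minor.

A \emph{cutset} of $G$ is a possibly empty set $S$ such that $G-S$ is
disconnected. It is a \emph{clique cutset} if it is a clique, and a
\emph{$2$-cutset} if $|S|=2$. A $2$-cutset $\{a,b\}$ is \emph{proper} if $a$ and
$b$ are nonadjacent and the other vertices split into nonempty sets $X$ and $Y$,
with no edge between them, such that neither $X\cup\{a,b\}$ nor $Y\cup\{a,b\}$
induces a path with ends $a$ and $b$.

A \emph{rich square} is a graph with a hole $S$ of length four whose deletion
leaves at least two components, each of which is a \emph{link}. A link is either
a single vertex adjacent to all of $S$, or a path in which one end is adjacent to
two consecutive vertices of $S$, the other end is adjacent to the other two, and
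there are no further edges to $S$.

\begin{lemma}[L\'ev\^eque et al.\ {\cite[Lemmas 2.2, 3.3 and 7.2]{LMT}}]
\label{lem:LMT}
Let $G$ be $\isk$-free.
\begin{itemize}
\item[(i)] If $G$ is not series-parallel, then it contains a prism, a wheel or
$K_{3,3}$.
\item[(ii)] If $G$ contains $K_{3,3}$, then it is complete bipartite or complete
tripartite, or has a clique cutset.
\item[(iii)] If $G$ contains a prism, then it is the line graph of a subcubic
graph or a rich square, or has a clique cutset or a proper $2$-cutset.
\end{itemize}
\end{lemma}

In an $\iskdb$-free graph the triangles are pairwise vertex-disjoint. Indeed, two
triangles with a common edge induce a diamond or $K_4$, and two triangles with
just one common vertex either induce a bowtie or yield two triangles with a
common edge.

\begin{lemma}\label{lem:basic}
Let $G$ be an $\iskdb$-free graph with no clique cutset.
\begin{itemize}
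\item[(i)] If $G$ contains $K_{3,3}$, then it is complete bipartite.
\item[(ii)] If $G$ contains a prism and has no proper $2$-cutset, then it is the
line graph of a sparse subcubic graph. In particular, $G$ is subcubic and each of
its vertices of degree three lies in a triangle.
\end{itemize}
\end{lemma}

\begin{proof}
Two triangles meet in each of the following graphs: a complete tripartite graph
containing $K_{3,3}$, a rich square, and the line graph of a graph that is not
sparse. So the lemma follows from Lemma~\ref{lem:LMT}. For the last sentence,
note that an edge of a sparse subcubic graph meets at most three other edges, and
meets three only if it has an end of degree three.
\end{proof}

Let $\G$ be the class of graphs in which no subcubic induced subgraph has a $K_4$
minor. This class is hereditary, and its members are $\isk$-free and
$K_{3,3}$-free. Since a subcubic wheel is an $\isk$, Lemma~\ref{lem:LMT}(i) shows
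that
\begin{equation}\label{eq:class}
\text{every $\{\isk,\textnormal{prism},K_{3,3}\}$-free graph belongs to $\G$.}
\end{equation}
A connected set $D\subseteq V(G)$ is \emph{closed} if every vertex outside $D$
has at most one neighbor in $D$. For example, the two ends of an edge that lies
in no triangle form a closed set. We write $G/D$ for the graph obtained by
contracting $D$ to one vertex. If $D$ is closed, this does not change the degree
of any vertex outside $D$.

\begin{lemma}\label{lem:contract}
If $G\in\G$ and $D$ is closed, then $G/D\in\G$.
\end{lemma}

\begin{proof}
Suppose that a subcubic induced subgraph $F$ of $G/D$ has a $K_4$ minor. We may
take $F$ connected. It contains the contracted vertex $d$, whose neighbors in $F$
are $u_1,\dots,u_k$, with $1\le k\le3$. Let $D'$ be a minimal connected subset of
$D$ containing the unique neighbor in $D$ of each $u_i$, and let $F'$ be the
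subgraph of $G$ induced by $(V(F)\setminus\{d\})\cup D'$. Then $F'/D'=F$, and the
vertices of $F-d$ have the same degrees in $F'$ as in $F$.

Let $v\in D'$, and let $P_i$ be a shortest path from $v$ to $u_i$ in
$D'\cup\{u_i\}$. By minimality these paths cover $D'$, and each contains just one
neighbor of $v$. So $v$ has degree at most $k$ in $F'$. Thus $F'$ is subcubic and
has a $K_4$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
Let $C$ be an induced cycle of $G\in\G$, and let $X$ be a connected set disjoint
from $C$ such that each vertex of $C$ has at most one neighbor in $X$. Let $k$ be
the number of edges between $X$ and $C$.
\begin{itemize}
\item[(i)] $k\ne3$.
\item[(ii)] If $k\ge3$, then some vertex of $X$ has at least four neighbors
on $C$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k=3$, then $G[C\cup X]/X$ is an $\isk$, contrary to Lemma~\ref{lem:contract}.

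For (ii), take $X$ minimal subject to $k\ge3$. By (i), $k\ge4$. If $|X|\ge2$,
choose distinct $u,v\in X$ such that $X-u$ and $X-v$ are connected. Each of these
two sets sends at most two edges to $C$. Hence $u$ and $v$ send exactly two
edges each, and the rest of $X$ sends none. By minimality, $X$ is an induced path
from $u$ to $v$. Then $G[C\cup X]$ is subcubic and has a $K_4$ minor, a
contradiction. So $|X|=1$.
\end{proof}

\begin{lemma}\label{lem:dominated}
Let $x$ and $s$ be distinct vertices of $G\in\G$ with $N(s)\subseteq N(x)$.
Suppose that $s$ has degree at least three and lies in at most one triangle. Then
every induced cycle of $G-x$ through $s$ contains at least four neighbors of $x$.
\end{lemma}

\begin{proof}
Let $C$ be a shortest counterexample, and let $a,b$ be the neighbors of $s$ on
$C$. By Lemma~\ref{lem:three}(i), these are the only neighbors of $x$ on $C$. Let
$c$ be a third neighbor of $s$. Then $c$ has a neighbor on the path $C-s$, since
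otherwise $X=\{x,c\}$ violates Lemma~\ref{lem:three}(i).

Choose such a neighbor $c'$ at minimum distance $i$ along $C-s$ from an end of
this path, say from $a$. Then $i\le(|C|-2)/2$. The cycle $sa\cdots c'cs$ is
induced, has length $i+3$, and contains just two neighbors of $x$. Hence
$i+3\ge|C|$, which gives $|C|\le4$. If $|C|=3$, then $s$ lies in two triangles.
If $|C|=4$, then $i=1$, and $\{a,b,c\}\cup\{s,c',x\}$ induces $K_{3,3}$. Both are
impossible.
\end{proof}

\section{Light cycles}\label{sec:light}

A \emph{rooted graph} is a pair $(G,r)$ with $r\in V(G)$. The neighbors of $r$
are called \emph{marked}. A cycle is \emph{light} if it avoids $r$ and has at
most two marked vertices. We call $(G,r)$ \emph{admissible} if
\begin{itemize}
\item $G\in\G$,
\item the triangles of $G-r$ are pairwise vertex-disjoint, and
\item every vertex outside $N[r]$ has degree at least three.
\end{itemize}
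The root may be isolated, and it may lie in any number of triangles. We will
repeatedly use the fact that the vertex set of any cycle includes that of an
induced cycle.

\begin{theorem}\label{thm:light}
An admissible rooted graph has no light cycle.
\end{theorem}

\begin{proof}
Let $(G,r)$ be a counterexample with $|V(G)|$ minimum.

\begin{claim}\label{cl:short}
The graph $G-N[r]$ has no isolated vertex. If $zt$ is an edge of $G-N[r]$, then
in $G-r$ either $z$ lies in a triangle or $zt$ lies in a cycle of length four.
\end{claim}

If $z$ is isolated in $G-N[r]$, then it lies on no induced light cycle, by
Lemma~\ref{lem:dominated} with $x=r$. So $(G-z,r)$ is a smaller counterexample.

Suppose that an edge $zt$ violates the second statement, and contract it. The new
graph is in $\G$ by Lemma~\ref{lem:contract}. The new vertex is unmarked and has
degree at least four, and the other degrees do not change. No triangle is
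created, and the old triangles of $G-r$ remain disjoint because none contains
$z$. An induced light cycle remains a light cycle, one edge shorter if it used
$zt$. This is again a smaller counterexample, and Claim~\ref{cl:short} follows.

\medskip
The next claim lets us apply induction to graphs with vertices of degree two.

\begin{claim}\label{cl:suppress}
Let $(H,\rho)$ be a rooted graph with a light cycle, where $H\in\G$,
$|V(H)|<|V(G)|$, and every vertex outside $N[\rho]$ has degree at least two. Let
$m\in V(H)$. Then some cycle of $H-\rho$ has at most three vertices in the set
$\{m\}\cup\{v:\deg_H(v)\ge3\}$.
\end{claim}

Take a counterexample $(H,\rho,m)$ with $|V(H)|$ minimum. Then $H-\rho$ is
triangle-free. So a vertex of degree two outside $N[\rho]$ has nonadjacent
neighbors, and we may \emph{suppress} it, that is, delete it and join its
neighbors. This keeps the graph in $\G$ by Lemma~\ref{lem:contract}, changes no
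other degree or mark, and preserves a light cycle. Suppressing a vertex other
than $m$ would give a smaller counterexample to the claim. Hence all vertices
outside $N[\rho]\cup\{m\}$ have degree at least three. By the minimality of $G$,
the pair $(H,\rho)$ is not admissible, so $m$ lies outside $N[\rho]$ and has
exactly two neighbors $u,v$.

By the minimality of $G$ again, suppressing $m$ creates at least two triangles
avoiding $\rho$. Thus $u$ and $v$ have distinct common neighbors
$w_1,w_2\notin\{m,\rho\}$. By Lemma~\ref{lem:three}(i), no hole of $H-\rho$ has
exactly three marked vertices. As $m$ is unmarked, the hole $umvw_1u$ is light.
So the hole $uw_1vw_2u$ has at most three marked vertices, and it is light too.

In $H-m$, every vertex other than $u,v$ on a cycle avoiding $\rho$ has degree at
least three. If this also held for $u$, then $(H-m,\rho,v)$ would be a smaller
counterexample to the claim, and similarly for $v$. Therefore
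$N_H(u)=N_H(v)=\{m,w_1,w_2\}$.

An induced path from $w_1$ to $w_2$ in $H-\{u,v,m\}$ would form an $\isk$ with
$u,v,m$. So $w_1$ and $w_2$ lie in different components of $H-\{u,v,m\}$, and we
may assume that the component $W$ containing $w_1$ does not contain $\rho$. In
$W$, the vertex $w_1$ has degree at least one and every other vertex has degree
at least three, so $W$ has a cycle. Now $(H[W\cup\{u\}],u)$ is admissible and has
a light cycle, contrary to the minimality of $G$. Claim~\ref{cl:suppress}
follows.

\medskip
For a vertex $x\ne r$, put $G_x=G-(N[x]\setminus\{r\})$.

\begin{claim}\label{cl:star}
The graph $G_x$ is connected for every $x\ne r$.
\end{claim}

Let $R$ be the component of $G_x$ containing $r$, let $U=V(G_x)\setminus R$, and
suppose that $U\ne\emptyset$. Put $M=N(x)\setminus\{r\}$. The set $U$ is disjoint
from $N[r]$, and the neighbors of its vertices lie in $U\cup M$. The set $M$
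spans at most one edge, because the triangles of $G-r$ are disjoint. We call this
edge $e$ if it exists.

The rooted graph $(G[U\cup M\cup\{x\}],x)$ is admissible and smaller than $G$, so
every cycle in $U\cup M$ has at least three vertices in $M$. If $U$ spanned an
edge, Claim~\ref{cl:short} would give such a cycle with at most two vertices in
$M$. Hence $U$ is stable, and $N(s)\subseteq M$ for every $s\in U$. By
Lemma~\ref{lem:dominated},
\begin{equation}\label{eq:four}
\text{every induced cycle of $G-x$ that meets $U$ contains at least four
neighbors of $x$.}
\end{equation}

Let $A$ be the set of vertices of $M$ with a neighbor in $R$. Put $D=R\cup A$ and
$J=G[U\cup(M\setminus A)]$. Thus $\{x\}$, $D$ and $V(J)$ partition $V(G)$, and
there is no edge between $R$ and $J$. In particular, all vertices of $J$ lie
outside $N[r]$ and have degree at least three in $G$.

The set $D$ is closed in $G-x$. Indeed, a vertex of $M\setminus A$ can be joined
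to $A$ only by $e$. If $s\in U$ had two neighbors in $A$, then a shortest path
between them with interior in $R$ would form an induced cycle with $s$. This
contradicts \eqref{eq:four}, since the only possible neighbor of $x$ in $R$
is $r$.

It follows that every vertex of $J$ has degree at least two in $J$, except that
one end of $e$ may have degree one. So $J$ has a cycle. Let $m$ be an end of $e$
if $e\in E(J)$, and any vertex of $J$ otherwise. We distinguish two cases.

\medskip
\noindent{\bf Case 1.} \emph{Some cycle of $J$ has at most two vertices with a
neighbor in $A$.}

\smallskip
Let $H=(G-x)/D$, and let $\rho$ be the contracted vertex. Then $H\in\G$ by
Lemma~\ref{lem:contract}, $H-\rho=J$, and $(H,\rho)$ has a light cycle. In $H$,
the vertices of $U$ have degree at least three and those of $M\setminus A$ have
degree at least two. Every induced cycle of $J$ meets $U$, so by \eqref{eq:four}
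it has at least four vertices in $M$. Hence it has at least four vertices in $U$,
or it uses $e$ and has three vertices in $U$ besides $m$. This contradicts
Claim~\ref{cl:suppress}.

\medskip
\noindent{\bf Case 2.} \emph{Every cycle of $J$ has at least three vertices with
a neighbor in $A$.}

\smallskip
Call a vertex of $U$ \emph{free} if it has no neighbor in $A$. Free vertices have
degree at least three in $J$. Let $C$ be an induced cycle of $J$. By
Lemma~\ref{lem:three}(ii) with $X=D$, some vertex of $A$ has at least four
neighbors on $C$. They divide $C$ into at least four arcs. We show that
\begin{equation}\label{eq:free}
\text{each arc that does not use $e$ has a free vertex in its interior.}
\end{equation}

Within such an arc, let $Q$ be a minimal subpath of positive length whose ends
have a common neighbor $a\in A$. Then $Q\cup\{a\}$ is an induced cycle, and $Q$
alternates between $U$ and $M$. By \eqref{eq:four}, $Q$ has at least three
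vertices in $M$. Let $t\in U$ be the vertex of $Q$ between the first two of them,
and let $t'\in U$ be the vertex between the last two. Then $t\ne t'$. Suppose
that neither is free, and let $b,b'\in A$ be their respective neighbors. By the
minimality of $Q$, the vertices $a,b,b'$ are distinct, $t$ is the only neighbor
of $b$ in $Q$, and $t'$ is the only neighbor of $b'$ in $Q$.

There is no path from $b$ to $a$ whose interior (possibly empty) lies in $R-r$.
Otherwise a shortest such path, together with the part of $Q$ from its first
vertex to $t$, would form an induced cycle containing exactly three neighbors of
$x$, namely $a$, $b$ and one vertex of $Q$. This is excluded by \eqref{eq:four}.
The same holds for $b'$. So if $P$ and $P'$ are paths through $R$ from $b$ and
$b'$ to $r$, then $a$ has no neighbor in $(P\cup P')-r$. Let $P''$ be a shortest
path in $R$ from $r$ to a neighbor of $a$. The connected set $P\cup P'\cup P''$
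sends exactly three edges to the cycle $Q\cup\{a\}$, one to each of $t$, $t'$ and
$a$. This contradicts Lemma~\ref{lem:three}(i) and proves \eqref{eq:free}.

Thus every induced cycle of $J$ has at least four free vertices, or uses $e$ and
has three free vertices besides $m$. If $J$ has a vertex of degree one, call it
$\rho$ and let $H=J$. Otherwise obtain $H$ from $J$ by adding an isolated vertex
$\rho$. In both cases $H\in\G$, $|V(H)|<|V(G)|$, and every cycle of $J$ is light
in $(H,\rho)$. This contradicts Claim~\ref{cl:suppress}, and so
Claim~\ref{cl:star} holds.

\medskip
We can now finish the proof. An induced light cycle of $G$ has an unmarked
vertex, which has degree at least three. So some vertex $v\ne r$ lies outside
this cycle. By minimality, $(G-v,r)$ is not admissible. Hence $G$ has a vertex
$z\notin N[r]$ of degree exactly three. Let $Z$ be a shortest cycle of $G-r$
through $z$. By Claim~\ref{cl:short}, it has length three or four. It is induced,
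since the triangles of $G-r$ are disjoint. Let $c$ be the neighbor of $z$
outside $Z$.

The vertex $c$ has no other neighbor on $Z$. If it were adjacent to a neighbor of
$z$ on $Z$, then $z$ would lie in a triangle other than $Z$, and $Z$ would be a
second triangle through $z$. If $|Z|=4$ and $c$ were adjacent to the vertex $p$
opposite to $z$, then $z$ would be isolated in $G_p$, contrary to
Claim~\ref{cl:star}. In particular, no vertex outside $Z$ has four neighbors
on $Z$.

Fix $y\in Z-z$. The graph $G_y-z$ contains $c$. It is connected by
Claim~\ref{cl:star}, because if $z$ belongs to $G_y$, then $c$ is its only
neighbor there. We check that it has a vertex with a neighbor in $Z-\{y,z\}$. If
$|Z|=4$ and $y$ is adjacent to $z$, take the vertex of $Z$ opposite to $y$.
Otherwise $y$ is adjacent to all of $Z-\{y,z\}$, and we can choose
$a\in Z-\{y,z\}$ such that $ay$ lies in no triangle of $G-r$ other than possibly
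$Z$. The vertex $a$ is marked or has degree at least three, so it has a neighbor
outside $Z$. This neighbor is $r$ or is nonadjacent to $y$, so it lies in
$G_y-z$.

Let $P_y$ be a shortest path in $G_y-z$ from $c$ to a vertex with a neighbor in
$Z-\{y,z\}$. It is disjoint from $Z$, and each vertex of $Z$ has at most one
neighbor in it: $z$ has only $c$, the vertex $y$ can have only $r$, and the
others can have only the last vertex. By Lemma~\ref{lem:three}(ii), there are at
most two edges between $P_y$ and $Z$. So there are exactly two, namely $cz$ and
an edge ending at some vertex $y'\in Z-\{y,z\}$.

Apply the same construction to $y'$. The only edges between $P_{y'}$ and $Z$ are
$cz$ and an edge ending at some $y''\in Z-\{y',z\}$. The connected set
$P_y\cup P_{y'}$ therefore sends exactly three edges to $Z$, one to each of $z$,
$y'$ and $y''$. This contradicts Lemma~\ref{lem:three}(i), and
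Theorem~\ref{thm:light} is proved.
\end{proof}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Suppose that such a graph has minimum degree at least three, and add an isolated
root. By \eqref{eq:class}, the resulting rooted graph is admissible. It has a
cycle and no marked vertex, contrary to Theorem~\ref{thm:light}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that (i) fails. Then $G$ is $K_{3,3}$-free by Lemma~\ref{lem:basic}(i),
so it contains a prism by Theorem~\ref{thm:degree}. Now Lemma~\ref{lem:basic}(ii)
gives (ii).
\end{proof}

For coloring, it is convenient to replace outcome (ii) by a configuration that
can simply be deleted.

\begin{theorem}\label{thm:hole}
Let $G$ be a nonempty $\iskdb$-free graph. Then $G$ is complete bipartite, or has
a clique cutset, a vertex of degree at most two, or an even hole all of whose
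vertices have degree three in $G$.
\end{theorem}

\begin{proof}
Suppose that none of the first three outcomes holds. Then $G$ is $2$-connected,
and it is $K_{3,3}$-free by Lemma~\ref{lem:basic}(i). We first find a nonempty
set $X\subseteq V(G)$ with the following property.
\begin{itemize}
\item[$(*)$] Each vertex of $X$ has degree three in $G$ and lies in a triangle
with at least two vertices in $X$, and its neighbor outside this triangle is
in $X$.
\end{itemize}
If $G$ has no $2$-cutset, then $X=V(G)$ satisfies $(*)$, by
Theorem~\ref{thm:degree} and Lemma~\ref{lem:basic}(ii).

Otherwise, choose a $2$-cutset $\{a,b\}$ and a component $X$ of $G-\{a,b\}$ with
$|X|$ minimum. The vertices $a$ and $b$ are nonadjacent, and $|X|\ge2$. Each of
them has at least two neighbors in $X$: if $a'$ were the only neighbor of $a$ in
$X$, then $\{a',b\}$ would cut off a smaller component. Obtain $G'$ from
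$G[X\cup\{a,b\}]$ by adding a vertex $u$ adjacent to $a$ and $b$. Since $u$ has
degree two and lies in no triangle, $G'$ contains no diamond, bowtie or
$K_{3,3}$. It is also $\isk$-free, since the path $aub$ in an $\isk$ could be
replaced by an induced path through another component of $G-\{a,b\}$.

The graph $G'-u$ has minimum degree at least two, so $(G',u)$ has a light cycle.
By Theorem~\ref{thm:light}, $G'\notin\G$. Hence $G'$ contains a prism, by
\eqref{eq:class}.

Next we show that $G'$ has no clique cutset and no proper $2$-cutset. Let $S$ be
such a cutset. If $u\notin S$, then a component $Y$ of $G'-S$ not containing $u$
lies in $X$, and $S$ cuts off $Y$ in $G$ as well. So $S$ is not a clique, and the
choice of $X$ gives $Y=X$ and $S=\{a,b\}$. But this $2$-cutset of $G'$ is not
proper. If $u\in S$, then $|S|\le2$. Since $X$ is connected and contains
neighbors of $a$ and $b$, we have $S=\{u,c\}$ with $c\in X$. As $G-c$ is
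connected, every component of $G'-S$ contains $a$ or $b$. So the component $Y$
containing $a$ does not contain $b$. Then $Y-a$ is a nonempty proper subset of
$X$ that is cut off in $G$ by $\{a,c\}$, contrary to the choice of $X$.

By Lemma~\ref{lem:basic}(ii), $G'$ is subcubic and each vertex of $X\cup\{a,b\}$
lies in a triangle. In particular, $a$ forms a triangle with its two neighbors in
$X$, and so does $b$. Therefore $X$ satisfies $(*)$.

The triangles of $G$ partition $X$ into cliques of size two or three, and by
$(*)$ the edges of $G[X]$ between different cliques form a perfect matching of
$X$. Contracting the cliques gives a loopless multigraph of minimum degree at
least two. It has a cycle, possibly of length two. The corresponding cycle of $G$
alternates between matching edges and clique edges, and uses at most two vertices
of each clique. It is therefore an even hole in $X$.
\end{proof}

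\begin{proof}[Proof of Theorem~\ref{thm:color}]
We use induction on $|V(G)|$ and apply Theorem~\ref{thm:hole}. A complete
bipartite graph is $2$-colorable. If $G$ has a clique cutset, color the two sides
and permute the colors so that they agree on the clique. A vertex of degree at
most two can be deleted and colored last.

In the remaining case, let $C$ be an even hole whose vertices have degree three,
and color $G-C$. Each vertex of $C$ has one neighbor outside $C$, so it has a
list of two available colors. If all lists are equal, alternate the two colors
along $C$. Otherwise write $C=v_1\cdots v_kv_1$ so that the list of $v_1$ has a
color missing from the list of $v_k$. Give $v_1$ that color, and color
$v_2,\dots,v_k$ greedily in this order.
\end{proof}

\section{\texorpdfstring{Coloring algorithm for $\iskdb$-free graphs}
{Coloring algorithm}}\label{sec:alg}

A polynomial-time coloring algorithm is given in~\cite{LSW}. The last proof
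yields a simpler one, whose running time we do not try to optimize. Given a
nonempty $\iskdb$-free graph on $n$ vertices, perform the first step that
applies, and combine the colorings as in that proof.
\begin{enumerate}
\item If the graph is bipartite, color it with two colors.
\item If it has a vertex of degree at most two, delete this vertex and recurse.
\item If it has a clique cutset, split the graph along it and recurse on both
sides.
\item Otherwise find an even hole whose vertices have degree three, delete it,
and recurse.
\end{enumerate}
A clique cutset can be found in polynomial time~\cite{Tarjan}. For Step~4, take
the subgraph induced by the vertices of degree three that lie in triangles, and
contract the part of each triangle that belongs to it. By the proof of
Theorem~\ref{thm:hole}, the resulting multigraph has a cycle, and any cycle in it
gives the required hole.

Each split in Step~3 lowers the total number of nonadjacent pairs in the graphs
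still to be colored, so there are at most $\binom n2$ splits. The recursion has
depth at most $n$. Hence the algorithm runs in polynomial time.

\end{document}
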